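# A short proof of the Epstein–Penner decomposition for convex projective manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Long proved that a light-cone vector over a maximal cusp of a strictly convex projective manifold has a discrete orbit. They deduced that a cusped manifold of finite volume decomposes into finitely many ideal polytopes. We give short proofs of both statements, using only compactness and the partial order defined by the cone. The proofs do not require the domain to be strictly convex. An appendix proves their deformation theorem directly.

## 1. Statements and previous work

Let $n\ge2$ and $V=\mathbb R^{n+1}$. Let $\Omega\subset\mathbb P(V)$ be open and properly convex, and let $C\subset V$ be an open convex cone over it. Let $M=\Omega/\Gamma$, where $\Gamma$ is a discrete group of matrices of determinant $\pm1$ that preserves $C$ and acts freely on $\Omega$. A matrix is *parabolic* if it is not semisimple and all its eigenvalues have modulus $1$.

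Following [CL], a *maximal cusp* is a connected $n$-dimensional submanifold $B$, closed in $M$ and with compact boundary, such that each component $\tilde B\subset\Omega$ of its preimage satisfies:

- **(C1)** $\tilde B$ has strictly convex interior.
- **(C2)** The closure of $\tilde B$ meets $\partial\Omega$ in a single point.
- **(C3)** The stabilizer $G$ of $\tilde B$ in $\Gamma$ fixes this point.
- **(C4)** Exactly one hyperplane meets $\overline\Omega$ in this point alone.
- **(C5)** The nontrivial elements of $G$ are parabolic and preserve this hyperplane.
- **(C6)** $G$ is conjugate into $PO(n,1)$ and is virtually $\mathbb Z^{n-1}$.

We call this point a *cusp point*, and a nonzero vector $p\in\partial C$ over it a *cusp vector*.

**Theorem A.** *If $p$ is a cusp vector of a maximal cusp of $M$, then every bounded subset of $V$ contains only finitely many points of $\Gamma p$.*

No assumption is made here on the rest of $M$.

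**Theorem B.** *Suppose $M$ is the union of a compact set and $k\ge1$ disjoint maximal cusps. Let $Q\subset\partial\Omega$ be the set of points fixed by parabolic elements of $\Gamma$. Then $\Omega\cup Q$ has a $\Gamma$-invariant face-to-face decomposition into convex polytopes with vertices in $Q$, with the following properties.*

1. *It is locally finite in $\Omega$ and has finitely many $\Gamma$-orbits of cells.*
2. *The relative interior of each cell of positive dimension embeds in $M$.*
3. *It is the radial projection of the faces, visible from $0$, of the closed convex hull of an invariant set of cusp vectors. If $k=1$, it is canonical.*

Cooper, Long and Tillmann proved that a strictly convex manifold of finite volume has finitely many ends, each of which is a maximal cusp [CLT, Theorems 0.4, 0.5, 0.8]. So Theorem B applies to every noncompact such manifold. This structure theorem is also the starting point of [CL]. We use it only to check the hypothesis on $M$.

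**Previous work.** For hyperbolic manifolds these theorems are due to Epstein and Penner [EP]. For strictly convex $\Omega$ they are due to Cooper and Long [CL, Theorem 0.1 and Corollaries 0.2–0.3 in the arXiv numbering]. Later accounts such as [HT, TW] quote their results, and I know of no other proof.

Cooper and Long build horoballs from Vinberg's characteristic function and study their asymptotics. They show that small horoballs are precisely invariant, and obtain Theorem A by passing to the dual manifold. For Theorem B they prove that boundary orbits are dense and determine which light-cone orbits accumulate at $0$, again by duality. They then analyse a compactification of the convex hull in $\mathbb{RP}^{n+1}$.

**What is new.** Two short arguments replace these steps.

- Theorem A follows from one linear relation, obtained where a segment crosses the boundary of a cusp (§3).
- A single inequality shows that a functional which is at least $1$ on the chosen cusp vectors is positive on $\overline C\setminus\{0\}$ (Lemma 2).

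No characteristic function, horofunction, dual manifold, invariant metric or density theorem is used. As a by-product, both theorems hold for properly convex $\Omega$, as stated above.

After Lemma 2, the cells are produced by the classical method of Voronoi [V], developed for cones by Koecher [K] and Opgenorth [O]. Lemma 2 plays the role of Koecher's admissibility hypothesis. We give this part in full too.

## 2. The cone order

Write $u\le v$ if $v-u\in\overline C$. This partial order is $\Gamma$-invariant. Fix a linear functional $\ell$ that is positive on $\overline C\setminus\{0\}$. It is monotone, and its sublevel sets in $\overline C$ are compact.

Let $K\subset C$ be compact and $v\in V$. Since $C$ is open,

$$\varepsilon v\le y\quad\text{for all }y\in K,\text{ once }\varepsilon>0\text{ is small enough.}\tag{1}$$

In particular, $V$ has a basis $e_0,\dots,e_n$ with $0\le e_i\le y$ for all $y\in K$. We call it a *basis below $K$*. The next lemma is a standard form of proper discontinuity.

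**Lemma 1.** *For compact $K\subset C$ and $T>0$, only finitely many $\gamma\in\Gamma$ satisfy $\ell(\gamma y)\le T$ for some $y\in K$.*

*Proof.* For a basis below $K$ we have $0\le\gamma e_i\le\gamma y$. So these $\gamma$ form a bounded set of matrices. Since $\Gamma$ is discrete and its determinants are $\pm1$, this set is finite. ∎

A *cusp cone* is the cone $H\subset C$ over a lift $\tilde B$ of a maximal cusp. Let $G$ be its stabilizer, $p$ a cusp vector for it, and $\operatorname{Fr}H$ its frontier in $C$. Theorem A uses only three facts.

**(a)** *$H$ is convex and closed in $C$, and $\overline H\cap\partial C=\mathbb R_{\ge0}\,p$.* This follows from (C1) and (C2).

**(b)** *$G$ fixes the vector $p$.* By (C3) and (C5), the eigenvalue is positive and has modulus $1$.

**(c)** *$\operatorname{Fr}H=\mathbb R_{>0}\,GK$ for some compact $K\subset C$.* This is the compactness of $\partial B$.

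## 3. Proof of Theorem A

Take $H,G,K$ as in (a)–(c). Fix $z\in H$, and fix $x\in C$ lying over $M\setminus B$. By Lemma 1 there is $m>0$ such that $\ell\ge m$ on $\Gamma x\cup\{p\}$.

Suppose $q=\gamma p$ satisfies $\ell(q)\le T$. Choose $\varepsilon>0$ so small that $w=q+\varepsilon\gamma z$ satisfies $\ell(w)\le T+1$. Then $w\ge q$, and $w\in\gamma H$ by (a).

Since $x\notin\gamma H$, the segment $[x,w]$ meets $\gamma\operatorname{Fr}H=\mathbb R_{>0}\,\gamma GK$. By (b), we may multiply $\gamma$ on the right by an element of $G$ and still have $q=\gamma p$. So we may assume that

$$\gamma y=ax+bw\qquad\text{for some }y\in K\text{ and }a,b\ge0 .$$

Applying $\gamma^{-1}$ gives $y\ge a\gamma^{-1}x+bp$, and hence $\ell(y)\ge(a+b)m$. Therefore

$$\ell(\gamma y)=a\,\ell(x)+b\,\ell(w)\ \le\ \frac{\max_K\ell}{m}\,\bigl(\ell(x)+T+1\bigr).$$

The right side does not depend on $q$. By Lemma 1 there are only finitely many possibilities for $\gamma$, and so for $q$. ∎

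## 4. Positivity

From now on $M$ is as in Theorem B, and cusp cones and cusp points are those of the $k$ given cusps.

The complement in $M$ of the interiors of the cusps is compact. Choose a compact set $K_0\subset C$ whose image contains it. The interiors of the cusp cones are disjoint open sets, so

$$\text{a connected subset of }C\text{ meets }\mathbb R_{>0}\,\Gamma K_0\text{ or lies in a single cusp cone.}\tag{2}$$

If $p$ is a cusp vector and $\gamma p=\lambda p$, then $\lambda=1$ by Theorem A. We can therefore choose a $\Gamma$-invariant set $P$ consisting of one cusp vector over each cusp point. It has at most $k$ orbits, so $\{p\in P:\ell(p)\le T\}$ is finite for every $T$. Put

$$R=\{\varphi\in V^*:\ \varphi\ge1\text{ on }P\}.$$

This set is closed, convex and $\Gamma$-invariant. Rescale $\ell$ so that $\ell\in R$.

**Lemma 2.** *Every $\varphi\in R$ is positive on $\overline C\setminus\{0\}$.*

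*Proof.* Suppose not. Adding a nonnegative multiple of $\ell$ keeps $\varphi$ in $R$. So we may assume that $\varphi\ge0$ on $\overline C$ and that $\varphi(\xi)=0$ for some nonzero $\xi\in\overline C$. Since $\varphi\ge1$ on $P$, the vector $\xi$ lies in $\partial C$ and is not a cusp vector.

Fix $x\in C$. By (a), no tail of the ray $x+\mathbb R_{\ge0}\,\xi$ lies in a cusp cone. By (2), there are $t_j\to\infty$ with

$$x+t_j\xi=\lambda_j\gamma_jy_j,\qquad \lambda_j>0,\quad\gamma_j\in\Gamma,\quad y_j\in K_0 .$$

The $\gamma_j$ leave every finite set, because $[\gamma_jy_j]\to[\xi]\in\partial\Omega$. Since $\gamma_j^{-1}x\le\lambda_jy_j$, Lemma 1 gives $\lambda_j\to\infty$.

Fix $p\in P$. By (1), there is $\varepsilon>0$ with $\varepsilon p\le y_j$ for all $j$. Then

$$\varepsilon\le\varphi(\varepsilon\gamma_jp)\le\varphi(\gamma_jy_j)=\varphi(x)/\lambda_j\longrightarrow0,$$

a contradiction. ∎

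## 5. Proof of Theorem B

We need one more property of a cusp vector $p$.

**(d)** *Some $\theta\in V^*$ vanishes at $p$ and is positive on $\overline C\setminus\mathbb Rp$. Moreover, $p+\xi\in C$ for all $\xi\in\overline C\setminus\mathbb Rp$.*

This is immediate if $\Omega$ is strictly convex. In general, (C4) provides $\theta$. If $p+\xi$ lay in $\partial C$, a supporting functional $\psi\ge0$ there would vanish at both $p$ and $\xi$. Then $\ker(\theta+\psi)$ would contradict the uniqueness in (C4).

For $\varphi\in R$, let $P_\varphi=\{p\in P:\varphi(p)=1\}$, and let $\sigma_\varphi$ be the cone of nonnegative combinations of $P_\varphi$. The *cells* are the projectivizations of the nonzero cones $\sigma_\varphi$. They are permuted by $\Gamma$.

By Lemma 2, $\varphi\ge\varepsilon\ell$ on $\overline C$ for some $\varepsilon>0$. So only finitely many $p\in P$ have $\varphi(p)\le2$, and each cell is a polytope. By (d), it lies in $\Omega$ except for the points of $[P_\varphi]$, which are its vertices.

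If $\eta\in V^*$ is nonnegative on $P_\varphi$, then for all small $t>0$,

$$\varphi+t\eta\in R\qquad\text{and}\qquad P_{\varphi+t\eta}=P_\varphi\cap\ker\eta.\tag{3}$$

Indeed, $\varphi+t\eta\ge\varphi/2$ on $\overline C$ for small $t$. This deals with the $p\in P$ for which $\varphi(p)>2$, and only finitely many others remain.

**Local finiteness.** For nonempty compact $K\subset C$, put

$$R_K=\{\varphi\in R:\ \varphi(y)\le\ell(y)\text{ for some }y\in K\}.$$

This set is closed and contains $\ell$. It is compact, since $0\le\varphi(e_i)\le\max_K\ell$ on a basis below $K$. By Lemma 2, a single $\varepsilon>0$ therefore gives $\varphi\ge\varepsilon\ell$ on $\overline C$ for all $\varphi\in R_K$.

If $\sigma_\varphi$ meets $K$, then $\varphi\in R_K$, because $\varphi\le\ell$ on $\sigma_\varphi$. So $P_\varphi$ lies in the finite set $\{p\in P:\ell(p)\le1/\varepsilon\}$. Hence only finitely many of the cones meet $K$.

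**Covering.** Let $x\in C$. Since $R_{\{x\}}$ is compact, some $\varphi\in R$ minimizes $\varphi(x)$. If $x\notin\sigma_\varphi$, there is $\eta$ with $\eta\ge0$ on $P_\varphi$ and $\eta(x)<0$. Then (3) contradicts minimality. So the cells cover $\Omega$.

Each cusp point $[p]$, with $p\in P$, is itself a cell: take $\varphi=\ell/\ell(p)+N\theta$, with $\theta$ as in (d) and $N$ large.

**Faces.** By (3), every nonempty face of a cell is a cell. For $\varphi,\psi\in R$, the functional $\psi-\varphi$ is nonnegative on $\sigma_\varphi$ and nonpositive on $\sigma_\psi$. Its zero set in either cone is generated by $P_\varphi\cap P_\psi$. So $\sigma_\varphi\cap\sigma_\psi$ is a face of both, and distinct cells have disjoint relative interiors.

Every cell is a face of an $n$-dimensional cell. To see this, suppose $\eta\ne0$ vanishes on $P_\varphi$. By Lemma 2, $R$ contains no line. So, after changing the sign of $\eta$ if necessary, there is a largest $t$ with $\psi=\varphi+t\eta\in R$. Then $P_\psi$ contains $P_\varphi$, and by (3) it also contains a point where $\eta<0$. The dimension has increased, and we repeat.

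**Finitely many orbits.** There are at most $k$ orbits of vertices. The cone over any other cell contains the open segment between two distinct points of $P$. This segment lies in $C$ by (d), and lies in no cusp cone by (a). By (2), a translate of the cone meets $K_0$. Local finiteness now gives the claim.

**Embedding.** Suppose $\gamma$ maps a relative interior point of a cell of positive dimension to a relative interior point of the same cell. Then $\gamma$ preserves the cell and permutes its set $P_\varphi$. It therefore fixes the sum of $P_\varphi$, which lies in $C$ by (d). So $\gamma=1$.

**The convex hull.** Let $D$ be the closed convex hull of $P$. Every member of $R$ is at least $1$ on $D$. If $\varphi\in R$, $u\in D$ and $\varphi(u)=1$, then $\varphi$ minimizes evaluation at $u$, so $u\in\sigma_\varphi$ by the covering argument. Thus $D\cap\{\varphi=1\}=\operatorname{conv}P_\varphi$. The ray through a nonzero $x\in\sigma_\varphi$ first meets $D$ in this face, at $x/\varphi(x)$.

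So our cells are those of [EP, CL]. If $k=1$, then $P$ is unique up to a common scalar, which does not affect the cells.

**The cusp points are exactly the points of $Q$.** This is standard and is implicit in [CL], but we include a proof. Cusp points lie in $Q$ by (C3), (C5) and (C6).

Conversely, let $\gamma\in\Gamma$ be parabolic, so that its powers grow polynomially. Fix $x\in C$, and for $0<s<1$ put $x_s=\sum_{j\in\mathbb Z}s^{|j|}\gamma^jx\in C$. Every point $v$ of the segment $[x_s,\gamma x_s]$ satisfies $sv\le\gamma v\le v/s$.

Suppose these segments met $\mathbb R_{>0}\,\Gamma K_0$ for a sequence $s\to1$. We would get $y_s\in K_0$ and conjugates $\gamma_s$ of $\gamma$ with $sy_s\le\gamma_sy_s\le y_s/s$. By Lemma 1, along a subsequence $\gamma_s$ is constant and $y_s$ converges. The limit is a fixed point, contradicting freeness.

So by (2), some $x_s$ and $\gamma x_s$ lie in the same cusp cone. Then $\gamma$ stabilizes this cone and fixes its cusp vector $p$. If $\gamma$ fixed another point $[\xi]$, with $\xi\in\partial C$, it would fix $\xi$ and hence $p+\xi\in C$, which is impossible. ∎

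## Appendix. The deformation theorem

Cooper and Long deduce the following result from the cell decomposition [CL, Theorem 0.4]. It also has a direct proof, independent of §§3–5. We adapt the familiar partition-of-unity proof of the Ehresmann–Thurston principle. For related openness theorems see [Ch, CLT2].

**Theorem C.** *Let $\rho_t:\pi_1M\to PGL(V)$, $0\le t<\delta$, be a continuous path of representations, where $\rho_0$ is the holonomy of a strictly convex structure of finite volume. Suppose that under each $\rho_t$, each cusp group has a fixed point in $\mathbb P(V)$. Then for small $t$, $\rho_t$ is the holonomy of a projective structure on $M$ with radial ends. As $t\to0$, the developing maps converge smoothly on compact sets to the original one.*

An end is *radial* if it is foliated by rays that leave its boundary and develop into lines converging to a common point.

*Proof.* Lift $\rho_t$ continuously to matrices of determinant $\pm1$, with $\rho_0$ the inclusion of $\Gamma$. For each cusp $B_i$, $1\le i\le k$, choose $H_i,G_i,p_i,\theta_i$ as in (a)–(d). By (C5), $\theta_i$ is $G_i$-invariant.

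By (C5) and (C6), $G_i$ contains a conjugate of a lattice of horospherical translations. So $[p_i]$ is its only fixed point in $\mathbb P(V)$. By compactness, the fixed points of $\rho_t(G_i)$ tend to $[p_i]$ as $t\to0$. Choose linear maps $L_{i,t}\to I$ such that $L_{i,t}p_i$ is a common eigenvector of $\rho_t(G_i)$. Put $L_{0,t}=I$.

By (a) and (C1), each point of $H_i$ is uniquely of the form $u+sp_i$, with $u\in\operatorname{Fr}H_i$ and $s\ge0$. By invariance of domain, the projection $r_i:C\to\mathbb P(V/\mathbb Rp_i)$ identifies $\partial\tilde B_i$ with an open set. The group $G_i$ acts properly and cocompactly on this set. Choose a smooth compactly supported function $\kappa_i$ on it whose $G_i$-translates sum to $1$.

The cone $H_i'=\{x+\theta_i(x)p_i:x\in H_i\}$ lies over a smaller cusp $B_i'\subset\operatorname{int}B_i$, and $M_0=M\setminus\bigcup_i\operatorname{int}B_i'$ is compact. Choose a smooth function $\beta_i$ on $M$ that is supported in $\operatorname{int}B_i$ and equals $1$ near $B_i'$.

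Regard functions on $M$ or $\Omega$ as functions on $C$. Put $\chi_i=\beta_i\cdot(\kappa_i\circ r_i)$ on $H_i$, and $\chi_i=0$ elsewhere. Choose a smooth compactly supported $\chi_0$ on $\Omega$ whose $\Gamma$-translates sum to $1-\sum_i\beta_i$. Define the locally finite sum

$$F_t(x)=\sum_{i=0}^k\sum_{\gamma\in\Gamma}\chi_i(\gamma^{-1}x)\,\rho_t(\gamma)L_{i,t}\gamma^{-1}x,\qquad x\in C.$$

The map $F_t$ is $\rho_t$-equivariant and homogeneous of degree one. It converges smoothly to the identity on compact sets. So for small $t$, $dF_t$ is invertible over $M_0$.

Fix $i\ge1$, and write $p=p_i$ and $p'=L_{i,t}p_i$. Near $H_i'$, only the terms with index $i$ and $\gamma\in G_i$ contribute. Hence, there,

$$F_t(x+sp)=F_t(x)+s\,\mu(x)\,p'\qquad(s\ge0),\tag{4}$$

where $\mu$ is a smooth function of $r_i(x)$. The derivatives of $F_t$ at $x$ and at $x+sp$ both send $p$ to $\mu(x)p'$. They also induce the same map $V/\mathbb Rp\to V/\mathbb Rp'$. So they have the same determinant.

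Thus $dF_t$ is invertible everywhere. In particular $\mu\ne0$, and $F_t(x)=dF_t(x)\,x\ne0$. So $F_t$ induces a $\rho_t$-equivariant local diffeomorphism $\Omega\to\mathbb P(V)$. This is the required developing map, and by (4) its ends are radial. ∎

**Remark.** Corollary 0.3 of [CL] also says that the cells vary continuously with the structure. The argument there rests on the continuous motion of the vertices, which is the fixed-point observation in the second paragraph of this proof. We claim no stronger continuity statement: a cell that is not a simplex can be subdivided under perturbation [TW, Example 3].
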